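# A short proof of the sharp Neumann eigenvalue ratios on convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Zhang proved that the Neumann eigenvalues of a bounded convex domain satisfy $\mu_2\le4\mu_1$ and $\mu_3\le9\mu_1$. We give a short, self-contained proof by expanding the square and a shifted cube of an eigenfunction in the eigenbasis. The argument applies to every nonconstant eigenfunction, so it also gives $\mu_{n+1}\le4\mu_n$ and $\mu_{n+2}\le9\mu_n$ for all $n\ge1$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a nonempty bounded open convex set. Let
$$0=\mu_0<\mu_1\le\mu_2\le\cdots$$
be the eigenvalues of its Neumann Laplacian, repeated according to multiplicity.

**Theorem.** *For every $n\ge1$,*
$$\mu_{n+1}\le4\mu_n\qquad\text{and}\qquad\mu_{n+2}\le9\mu_n .$$
*In particular, $\mu_2\le4\mu_1$ and $\mu_3\le9\mu_1$. These last two inequalities are sharp in every dimension.*

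### Previous results

The problem of bounding $\mu_2/\mu_1$ on convex domains appears in work of Ashbaugh and Benguria [1, 2]. The conjectured bound $4$ is also attributed to Henrot; see [7] for the history. Liu [5] proved $\mu_k\le Ck^2\mu_1$ with a universal constant $C$. The sharp bounds for $k=2,3$, which are the case $n=1$ of the Theorem, are the main results of Tang and Zhang [7]. Theirs is the only earlier proof I know.

For general $n$, Funano [4] proved $\mu_{n+1}\le C(N)\mu_n$ on convex domains. Bonifacio and Hinterbichler [3] obtained $\mu_{n+1}\le4\mu_n$ on closed Ricci-flat manifolds with nonnegative Lichnerowicz Laplacian.

### What is new

The main contribution is a simpler proof. Rescale so that an eigenfunction $u$ has eigenvalue $1$. We show that the coefficients $a_j$ of $u^2$ and $\beta_j$ of $(u-c)^3/6$ in the eigenbasis satisfy
$$\sum_j\mu_j(3\mu_j-4)(\mu_j-4)\,a_j^2\le0,\qquad \sum_j\mu_j(\mu_j-1)(\mu_j-9)\,\beta_j^2\le0 .$$
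The Theorem is then read off from the signs of the two cubics. Compared with [7], there are three simplifications.

- **The bound $4$.** The proof in [7] orthogonalizes a quadratic test function and establishes a sharp estimate for $\int|\nabla u|^4$ with a third-moment correction. Neither step is needed here. The Rayleigh quotient of $u^2$ equals $4/3$, that of $|\nabla u|^2$ is at most $4/3$, and one subtraction gives the first inequality above.
- **The bound $9$.** The proof in [7] uses an adjoint operator between weighted spaces, a centered moment lemma, a block Gram matrix, a chain of $2\times2$ matrix inequalities and a determinant estimate. Here we integrate two explicit squares.
- **Nonsmooth domains.** An elementary dilation estimate replaces the appeal to Ross's continuity theorem [6].

To my knowledge, the inequalities for $n\ge2$ on convex domains are also new. They require no extra work.

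From [7] I take the use of polynomials in an eigenfunction and the weights in Bochner's formula. The Lemma in Section 4 is a full-gradient version of [7, Lemma 3.5]. The idea of locating an eigenvalue through a polynomial sum rule for the coefficients of $u^2$ comes from [3]. No result of these papers is used below.

## 2. Three standard facts

Until Section 5, assume that $\Omega$ has smooth boundary, with outer unit normal $\nu$. Fix $n\ge1$ and rescale $\Omega$ so that $\mu_n=1$. Let $(e_j)_{j\ge0}$ be a real orthonormal basis of Neumann eigenfunctions, with eigenvalues $\mu_j$. They are smooth on $\overline\Omega$. Put
$$u=e_n,\qquad g=|\nabla u|^2,\qquad b=\nabla u\cdot\nabla g .$$
Thus $-\Delta u=u$ and $\partial_\nu u=0$. Unmarked integrals are over $\Omega$.

**Eigenfunction expansions.** Write $F_j=\int Fe_j$. For $F,H\in H^1(\Omega)$,
$$\int FH=\sum_jF_jH_j,\qquad \int\nabla F\cdot\nabla H=\sum_j\mu_jF_jH_j, \tag{1}$$
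with absolute convergence. No boundary condition is required, because the Neumann form domain is all of $H^1(\Omega)$. If $F$ is a polynomial in $u$, then $\partial_\nu F=0$, so Green's formula gives $(-\Delta F)_j=\mu_jF_j$.

**Integration by parts.** For $\varphi\in C^\infty(\overline\Omega)$,
$$\int\nabla u\cdot\nabla\varphi=\int u\varphi . \tag{2}$$

**Bochner's inequality.** For $\varphi\in C^\infty(\overline\Omega)$ with $\varphi\ge0$,
$$\int\bigl(3\varphi|\nabla g|^2+2g\,\nabla\varphi\cdot\nabla g\bigr)\le4\int\varphi g^2 . \tag{3}$$
Indeed, $\nabla g=2D^2u\,\nabla u$ and $\Delta g=2|D^2u|^2-2g$, so
$$|\nabla g|^2\le4g|D^2u|^2=2g\Delta g+4g^2 .$$
Multiplying by $\varphi$ and integrating by parts gives (3) with the additional term $2\int_{\partial\Omega}\varphi g\,\partial_\nu g$ on the right. This term is nonpositive. On $\partial\Omega$ the field $\nabla u$ is tangent, and differentiating $\nabla u\cdot\nu=0$ along it gives
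$$\partial_\nu g=2D^2u(\nabla u,\nu)=-2\,(D_{\nabla u}\nu)\cdot\nabla u\le0$$
by convexity.

## 3. The square gives one eigenvalue

Taking $\varphi=u^3$ in (2) and $\varphi=1$ in (3), we obtain
$$3\int|\nabla(u^2)|^2=4\int(u^2)^2,\qquad 3\int|\nabla g|^2\le4\int g^2 .$$
Write $u^2=\sum_j a_je_j$. Then $2g=2u^2+\Delta(u^2)$ has coefficients $(2-\mu_j)a_j$. By (1), the two relations become
$$\sum_j(3\mu_j-4)\,a_j^2=0,\qquad \sum_j(3\mu_j-4)(\mu_j-2)^2a_j^2\le0 .$$
Subtract four times the first from the second:
$$\sum_j\mu_j(3\mu_j-4)(\mu_j-4)\,a_j^2\le0 .$$
The cubic $t(3t-4)(t-4)$ vanishes at $0$ and is positive on $(0,\frac43)\cup(4,\infty)$. Since $u^2$ is not constant, there must be an index $i$ with
$$a_i\ne0\qquad\text{and}\qquad\tfrac43\le\mu_i\le4 . \tag{4}$$
As $\mu_i>1=\mu_n$, we have $i\ge n+1$. Hence $\mu_{n+1}\le4=4\mu_n$.

## 4. The cube gives another

**Lemma.** *Let $c\in\mathbb R$, $f=(u-c)^3/6$ and $v=-\Delta f-f$. Then*
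$$\int\nabla f\cdot\nabla v>0\qquad\text{and}\qquad\int|\nabla v|^2\le8\int\nabla f\cdot\nabla v .$$

*Proof.* Let $r$ be a polynomial, and let $\ell$ be $u$ minus a constant. Taking $\varphi=r(u)g$ and $\varphi=\ell g^2$ in (2) gives
$$\int r(u)(ug-b)=\int r'(u)g^2,\qquad 2\int\ell gb=\int u\ell g^2-\int g^3 . \tag{5}$$
Put $h=u-c$ and
$$E=\int h^2g^2,\qquad T=\int uhg^2,\qquad G=\int g^3 .$$
Here $E>0$, since otherwise $\nabla(h^2)\equiv0$ and $u$ would be constant. The chain rule gives $v=\frac12uh^2-hg-\frac16h^3$, and therefore
$$\nabla v=h(u\nabla u-\nabla g)-g\nabla u .$$
The first assertion follows from (5):
$$\int\nabla f\cdot\nabla v=\tfrac12\int h^3(ug-b)-\tfrac12\int h^2g^2=\tfrac32E-\tfrac12E=E .$$

It remains to show that $\int|\nabla v|^2\le8E$. We use two squares, both suggested by the fact that $\nabla g+2u\nabla u=0$ when $u=\cos x$.

*First square.* Expanding gives the pointwise identity
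$$
\begin{aligned}
|\nabla v|^2+\tfrac18h^2|\nabla g+2u\nabla u|^2
={}&\tfrac32uh^2(ug-b)+\tfrac38\bigl(3h^2|\nabla g|^2+4hgb\bigr)\\
&+\tfrac12hgb-2uhg^2+g^3 .
\end{aligned}
$$
Integrate it. Apply (5) to the first and third terms on the right, and (3) with $\varphi=h^2$ to the second. Term by term, this gives
$$
\begin{aligned}
\int|\nabla v|^2&\le\tfrac32(E+2T)+\tfrac32E+\tfrac14(T-G)-2T+G\\
&=3E+\tfrac54\bigl(T+\tfrac35G\bigr).
\end{aligned}\tag{6}
$$

*Second square.* Let $\ell=u-\frac75c$. By (3) with $\varphi=g$, we have $\int g|\nabla g|^2\le\frac45G$. Together with (5), this gives
$$
\begin{aligned}
0\le\tfrac12\int g\,|\nabla g+2\ell\nabla u|^2
&=\tfrac12\int g|\nabla g|^2+2\int\ell gb+2\int\ell^2g^2\\
&\le\int(u\ell+2\ell^2)g^2-\tfrac35G .
\end{aligned}
$$
Consequently,
$$T+\tfrac35G\le\int(uh+u\ell+2\ell^2)g^2=\int\bigl(4h^2-\tfrac2{25}c^2\bigr)g^2\le4E .$$
Now (6) yields $\int|\nabla v|^2\le3E+5E=8E$. $\square$

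Let $i$ be the index in (4). Since $\mu_i>1$, the function $e_i$ is orthogonal to $1$ and to $u$. Thus
$$\int(u-c)^3e_i=\int u^3e_i-3ca_i .$$
As $a_i\ne0$, we can choose $c$ so that this vanishes. Then $f=(u-c)^3/6=\sum_j\beta_je_j$ has $\beta_i=0$, and $v$ has coefficients $(\mu_j-1)\beta_j$. By (1), the Lemma says that
$$\sum_j\mu_j(\mu_j-1)\,\beta_j^2>0,\qquad\sum_j\mu_j(\mu_j-1)(\mu_j-9)\,\beta_j^2\le0 .$$

By the first inequality, some index $j$ has $\beta_j\ne0$ and $\mu_j>1$. If every such index had $\mu_j>9$, the second sum would be positive, because its terms with $\mu_j\le1$ are nonnegative. So some $j$ has $\beta_j\ne0$ and $1<\mu_j\le9$.

Since $\beta_i=0$, the indices $i$ and $j$ are distinct. Both exceed $n$, so
$$\mu_{n+2}\le\max(\mu_i,\mu_j)\le9=9\mu_n .$$
This proves both inequalities for smooth convex domains.

## 5. General convex sets and sharpness

Let $\Omega$ be any nonempty bounded open convex set, translated so that $0\in\Omega\subset B_R(0)$. For $0<t<1$ there is a smooth convex domain $\Omega_t$ with
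$$t\Omega\subset\Omega_t\subset\Omega .$$
To construct it, mollify the Minkowski functional $p$ of $\Omega$ to a smooth convex function $\tilde p$ with $|\tilde p-p|<(1-t)/2$, and take $\Omega_t=\{\tilde p<(1+t)/2\}$. This level is regular because it exceeds $\min\tilde p$. It now suffices to show that $\mu_k(\Omega_t)\to\mu_k(\Omega)$ as $t\to1$, for each $k$.

Let $D,D'$ be open convex sets with $0\in tD\subset D'\subset D\subset B_R(0)$. Let $F$ lie in the span of the first $k+1$ Neumann eigenfunctions of $D$, with $\int_DF^2=1$. Then $\int_D|\nabla F|^2\le\mu_k(D)$. For $0<s<1$, a change of variables and the Cauchy–Schwarz inequality give
$$s\frac{d}{ds}\int_{sD}F^2=\int_{sD}\bigl(NF^2+2F\,x\cdot\nabla F\bigr)\le N+2R\sqrt{\mu_k(D)} .$$
Dividing by $s$ and integrating over $(t,1)$, we get
$$\int_{D'}F^2\ge1-\eta,\qquad \eta=\bigl(N+2R\sqrt{\mu_k(D)}\bigr)\log(1/t).$$
If $\eta<1$, restriction to $D'$ is injective on this span, so the min–max principle gives
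$$(1-\eta)\,\mu_k(D')\le\mu_k(D).$$

Taking $(D,D')=(\Omega,\Omega_t)$ yields $\limsup_{t\to1}\mu_k(\Omega_t)\le\mu_k(\Omega)$. In particular, $\mu_k(\Omega_t)$ stays bounded as $t\to1$. Hence $\eta\to0$ also for the pair $(D,D')=(\Omega_t,t\Omega)$. Since $\mu_k(t\Omega)=t^{-2}\mu_k(\Omega)$, this pair yields $\mu_k(\Omega)\le\liminf_{t\to1}\mu_k(\Omega_t)$. Both inequalities of the Theorem therefore pass to $\Omega$.

Finally, the box $(0,\pi)\times(0,1)^{N-1}$ has Neumann eigenvalues
$$m_1^2+\pi^2(m_2^2+\dots+m_N^2),\qquad m_1,\dots,m_N\in\{0,1,2,\dots\}.$$
Since $\pi^2>9$, its spectrum begins $0,1,4,9$. Thus $\mu_2=4\mu_1$ and $\mu_3=9\mu_1$ for this box, in every dimension. This completes the proof of the Theorem. $\square$

**Remark.** The conjectured bound $\mu_k\le k^2\mu_1$ for $k\ge4$, left open in [7], is not addressed here.
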